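\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title{On equidimensionality of Lagrangian fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Matsushita's equidimensionality theorem for Lagrangian
fibrations fails in every positive characteristic and in every even dimension
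at least four, even when the base is an affine space and the general fibre
is an abelian variety. It also fails for Frobenius split symplectic varieties
which lift to characteristic zero. The same construction produces flops of
the base of a Lagrangian fibration.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
We first fix the terminology.

\begin{defn}
A \emph{symplectic variety} is a smooth variety $X$ with a closed
nondegenerate $2$-form $\omega$. A smooth subvariety $F$ is
\emph{Lagrangian} if $2\dim F=\dim X$ and $\omega$ pulls back to zero on $F$.
\end{defn}

\begin{defn}
A \emph{Lagrangian fibration} is a projective morphism $f:X\to B$ from a
symplectic variety to a normal variety such that
$f_*\mathcal{O}_X=\mathcal{O}_B$ and, over a dense open subset of $B$,
the morphism $f$ is smooth with Lagrangian fibres. In particular, inseparable
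and quasi-elliptic fibrations are excluded.
\end{defn}

Over $\mathbb{C}$, Matsushita \cite[Theorem 1]{Mat00} proved that every
component of every fibre of a Lagrangian fibration has dimension
$\frac12\dim X$. The variety $X$ need not be compact. Consequently a
Lagrangian fibration over a smooth base is flat. As far as we know, it has
been undecided whether these statements hold in characteristic $p$, even for
large $p$. We show that they do not.

\begin{theorem}\label{main}
For every $p$ and every $n\ge 2$, there are a quasi-projective symplectic
variety $X$ of dimension $2n$ and a Lagrangian fibration
\[
 f:X\longrightarrow \mathbb{A}^n
\]
whose general fibre is an abelian variety and which satisfies
$\dim f^{-1}(0)=\lfloor 3n/2\rfloor$. In particular $f$ is not flat, and
for $n=2$ it contracts a divisor to a point.
\end{theorem}

The components of $f$ Poisson commute, so they form a proper completely
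integrable system which is not flat. The bound $n\ge2$ is optimal, since
a dominant morphism from a variety to a smooth curve is flat.

Theorem \ref{main} uses supersingular elliptic curves. If the base is allowed
to be singular, then ordinarity, Frobenius splitting and liftability together
still do not imply equidimensionality.

\begin{theorem}\label{ordinary}
For every $p$ and every $n\ge2$, there is a Lagrangian fibration $f:X\to B$
with $\dim X=2n$ and $B$ affine, which has a fibre of dimension
$\lfloor 3n/2\rfloor$ and has the following properties.
\begin{itemize}
\item[(1)] The general fibre is an ordinary abelian variety. If $n=2$, then
$f$ is smooth outside a single fibre.
\item[(2)] The sheaf $R^if_*\mathcal{O}_X$ is free of rank $\binom{n}{i}$ for
every $i$.
\item[(3)] The variety $X$ is Frobenius split.
\item[(4)] The pair $(X,\omega)$ lifts to a smooth scheme over the Witt ring
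$W(k)$ with a relative symplectic form.
\end{itemize}
\end{theorem}

\begin{remark}
The proof over $\mathbb{C}$ has two ingredients. Complex conjugation turns
$\omega$ into a section of $R^2f_*\mathcal{O}_X$ which vanishes generically.
Koll\'ar's torsion freeness theorem \cite{Kol86} then shows that this section
vanishes everywhere. Equidimensionality has since been extended to singular
K\"ahler symplectic spaces; see \cite[Proposition 114]{dCKS}. By Theorem
\ref{ordinary} (2), torsion freeness would not be enough in characteristic
$p$.
\end{remark}

\begin{remark}
Our varieties are diagonal quotients $(A\times S)/H$, where $A$ is an abelian
variety, $S$ is a symplectic resolution and $H$ is an infinitesimal group
scheme. Diagonal quotients of this kind go back to Igusa \cite{Igu55} and
Bombieri--Mumford \cite{BM76}. They appear in the study of varieties with
trivial canonical class in \cite{PZ} and \cite{CWZ}. The symplectic form is
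an algebraic case of Sternberg's coupling form \cite{Ste77}. The point added
here is that, because $A\to A/H$ is inseparable, the $A$-orbits can be made
Lagrangian although they map onto the symplectic variety $A/H$.
\end{remark}

A rational map is \emph{almost holomorphic} if it restricts to a proper
morphism between dense open subsets. For complex projective symplectic
manifolds, Matsushita \cite[Theorem 1.1 and Corollary 1.2]{Mat14} showed that
ample divisors pull back to nef divisors under almost holomorphic Lagrangian
fibrations, and that a birational map between Lagrangian fibrations induces
an isomorphism of the bases. For quasi-projective varieties in characteristic
$p$, both conclusions fail.

\begin{corollary}\label{flop}
For every $p$ there is a commutative diagram
\[
\xymatrix{
X \ar[d]_{g} \ar@{-->}[r]^{\phi} & X^+ \ar[d]^{g^+}\\
T \ar@{-->}[r]^{\psi} & T^+
}
\]
in which $g$ and $g^+$ are Lagrangian fibrations of quasi-projective
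symplectic eightfolds, $\phi$ is a symplectic isomorphism in codimension one,
and $\psi$ is birational but is not a morphism. The map $g^+\circ\phi$ is
almost holomorphic, and the pull back by it of any ample line bundle has
negative degree on some complete curve.
\end{corollary}

In characteristic two there is also a projective counterexample to
equidimensionality.

\begin{example}\label{hilb}
Let $p=2$, let $E$ be the elliptic curve $y^2+y=x^3$, and put $A=E\times E$
and $X=\Hilb^2A$. Let $D\subset X$ be the divisor of nonreduced subschemes.
The invariant differential of $E$ is $dx$. Hence, near any point, a nonzero
invariant $2$-form $\alpha$ on $A$ equals $ds\wedge dt$ for suitable \'etale
coordinates $s,t$.

The form $\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha$ descends to a
symplectic form $\omega$ on $X\setminus D$. Near a point of $D$, after
possibly exchanging $s$ and $t$, the ideals $(s^2-as+b,\ t-cs-e)$ give
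\'etale coordinates $a,b,c,e$ on $X$. In these coordinates
\[
 \omega=ds_1\wedge dt_1+ds_2\wedge dt_2=(a\,da-db)\wedge dc+da\wedge de .
\]
So $\omega$ is symplectic on all of $X$.

Compose the Hilbert--Chow morphism with $\{P_1,P_2\}\mapsto\pm(P_1-P_2)$ to
obtain $f:X\to A/\{\pm1\}$. Over the \'etale cover $A\setminus A[2]$ of an
open subset of the base, $f$ becomes the trivial family with fibre $A$. As
the base is normal, $f_*\mathcal{O}_X=\mathcal{O}_{A/\{\pm1\}}$. The fibre
over $\pm C$ is embedded by $P\mapsto\{P,P+C\}$, and $\omega$ pulls back to
$2\alpha=0$. Thus $f$ is a Lagrangian fibration. It contracts $D$ to a point.
\end{example}

\begin{remark}
The varieties in Theorems \ref{main} and \ref{ordinary} are projective over an
affine base, but not over $k$. We do not know whether equidimensionality
holds for projective $X$ when $p$ is odd, or for simply connected projective
$X$ when $p=2$.
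\end{remark}

\section{Proof of Theorems \ref{main} and \ref{ordinary}}

Both theorems follow from the next proposition. We use standard facts about
finite group schemes \cite[\S\S 12, 14, 15]{Mum70}. A finite group scheme
acting on a quasi-projective variety has a finite quotient morphism, which is
a torsor if the action is free. A group scheme of height one is trivial if its
Lie algebra is zero, and its invariant functions are the functions killed by
its Lie algebra.

\begin{proposition}\label{construction}
Let $G$ be $\mathbb{G}_a^m$ or $\mathbb{G}_m^m$, and let $H\subset G$ be its
Frobenius kernel. Suppose that $G$ acts on a quasi-projective symplectic
variety $(S,\sigma)$ of dimension $2m$, and that
\begin{itemize}
\item[(a)] the action preserves $\sigma$;
\item[(b)] for general $s\in S$, the map $\Lie G\to T_sS$ is injective with
isotropic image.
\end{itemize}
Let $\pi:S\to S_0$ be a $G$-equivariant projective birational morphism to a
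normal quasi-projective variety. Let $E$ be an elliptic curve, supersingular
if $G=\mathbb{G}_a^m$ and ordinary if $G=\mathbb{G}_m^m$, and put $A=E^{2m}$.
Then there are a quasi-projective symplectic variety $X$ of dimension $4m$
and a commutative diagram
\[
\xymatrix{
A\times S \ar[r]^-{q} \ar[d]_{\pi\circ\mathrm{pr}_2} & X \ar[d]^{f}\\
S_0 \ar[r]^-{r} & B=S_0/H
}
\]
with the following properties.
\begin{itemize}
\item[(1)] The morphism $q$ is an $H$-torsor and $f$ is a Lagrangian fibration.
\item[(2)] Let $S^{\circ}\subset S_0$ be the open set over which $\pi$ is an
isomorphism and on which $\Lie G\to T_sS$ is injective. Then $f$ is smooth over
$r(S^{\circ})$, with fibres isomorphic to $A$.
\item[(3)] For every $s\in S_0(k)$ we have
$\dim f^{-1}(r(s))=2m+\dim\pi^{-1}(s)$.
\end{itemize}
\end{proposition}

Both kinds of elliptic curves exist over $k$ for every $p$.

\begin{proof}
The Frobenius kernel of $E$ is $\alpha_p$ in the supersingular case and
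$\mu_p$ in the ordinary case. So we can identify $H$ with the Frobenius kernel
of the first $m$ factors of $A$. Put
\[
 A'=A/H,\qquad P=(A\times G)/H,
\]
where $H$ is embedded in $A\times G$ by $h\mapsto(h,h^{-1})$. Then $A'$ is an
abelian variety, $P$ is a smooth connected commutative algebraic group, and
we have an exact sequence
\[
 0\longrightarrow G\longrightarrow P\longrightarrow A'\longrightarrow 0 .
\]
The natural homomorphism $\iota:A\to P$ lifts the isogeny $A\to A'$.

Let $G$ act on $P\times S$ by $g\cdot(u,s)=(ug^{-1},gs)$, and define
\[
 X=(P\times S)/G .
\]
Torsors under $G$ are Zariski locally trivial. Hence $X$ is a Zariski locally
trivial fibre bundle over $A'$ with fibre $S$, and it is a smooth variety of
dimension $4m$.

The map $\iota$ trivializes the pull back to $A$ of the torsor $P\to A'$.
Therefore $A\times_{A'}X\cong A\times S$, and the projection
\[
 q:A\times S\longrightarrow X,\qquad q(a,s)=[\iota(a),s],
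\]
is a torsor for the action $h\cdot(a,s)=(a-h,hs)$ of $H$. In particular $q$ is
finite, flat and bijective. The norm of an ample line bundle on $A\times S$
is ample, so $X$ is quasi-projective.

\begin{lemma}\label{form}
There is a symplectic form $\omega$ on $X$ whose pull back to $A\times\{s\}$
is zero for every $s\in S(k)$.
\end{lemma}

\begin{proof}
The kernel of $\Lie A\to\Lie A'$ is $\Lie H$, which has dimension $m$. So the
image is an $m$-dimensional subspace of the $2m$-dimensional space $\Lie A'$.
Choose a nondegenerate alternating form on $\Lie A'$ which vanishes on this
subspace, and let $\tau$ be the corresponding invariant $2$-form on $A'$. Then
\begin{equation}\label{killed}
 \text{the pull back of $\tau$ to $A$ is zero.}
\end{equation}

Let $\xi_1,\dots,\xi_m$ be a basis of $\Lie G$, viewed as invariant vector
fields on $P$, and let $v_1,\dots,v_m$ be the induced vector fields on $S$.
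Choose invariant $1$-forms $\theta_1,\dots,\theta_m$ on $P$ with
$\theta_i(\xi_j)=\delta_{ij}$. Invariant vector fields on a commutative group
commute, so the forms $\theta_i$ and $\tau$ are closed.

Put $\beta_i=\sigma(v_i,\cdot)$. By (a) and Cartan's formula,
$d\beta_i=L_{v_i}\sigma=0$. The forms $\beta_i$ are $G$-invariant because $G$
is commutative. By (b), the functions $\beta_i(v_j)$ vanish on a dense open
set, hence everywhere. Omitting pull backs from the notation, we obtain a
closed $G$-invariant $2$-form on $P\times S$:
\[
 \Omega=\tau+\sigma+\sum_{i=1}^m\theta_i\wedge\beta_i .
\]
The action of $G$ on $P\times S$ has the infinitesimal generators
$w_j=(-\xi_j,v_j)$, and
\[
 \Omega(w_j,\cdot)
 =\beta_j+\sum_{i=1}^m\bigl(-\delta_{ij}\beta_i-\beta_i(v_j)\theta_i\bigr)=0 .
\]
Since $G$ is smooth and $P\times S\to X$ is a $G$-torsor, $\Omega$ descends to
a closed $2$-form $\omega$ on $X$.

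To check nondegeneracy, fix $(u,s)\in P\times S$ and let $K\subset T_uP$ be
the common kernel of the $\theta_i$. The space $K$ maps isomorphically to the
tangent space of $A'$. The space $K\oplus T_sS$ is complementary to the span
of the $w_j$, so it maps isomorphically to the tangent space of $X$. All the
$\theta_i$ vanish on $K\oplus T_sS$. Hence $\Omega$ restricts there to
$\tau\oplus\sigma$, which is nondegenerate.

Finally, $\sigma$ and the $\beta_i$ pull back to zero on $A\times\{s\}$, and
so does $\tau$ by \eqref{killed}.
\end{proof}

We now construct the fibration. The quotient $B=S_0/H$ has the same
topological space as $S_0$. Its structure sheaf consists of the functions
killed by $\Lie H=\Lie G$. It is the intersection of $\mathcal{O}_{S_0}$ with
a subfield of $k(S_0)$, so $B$ is normal. The morphism
$r\circ\pi\circ\mathrm{pr}_2$ is $H$-invariant and therefore descends to
$f:X\to B$. Since $f\circ q$ is proper and $q$ is surjective, $f$ is proper.
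It is projective because $X$ is quasi-projective.

As $S_0$ is normal, $\pi_*\mathcal{O}_S=\mathcal{O}_{S_0}$. For an open set
$U\subset B$ we thus have
\[
 H^0(f^{-1}U,\mathcal{O})
 =H^0(A\times\pi^{-1}r^{-1}U,\mathcal{O})^H
 =H^0(r^{-1}U,\mathcal{O})^H
 =H^0(U,\mathcal{O}).
\]
Hence $f_*\mathcal{O}_X=\mathcal{O}_B$.

The stabilizer in $H$ of a closed point of $S^{\circ}$ has height at most one
and zero Lie algebra, so it is trivial. Hence $H$ acts freely on $S^{\circ}$,
and $S^{\circ}\to B^{\circ}:=r(S^{\circ})$ is an $H$-torsor. The natural map
\[
 A\times S^{\circ}\longrightarrow f^{-1}(B^{\circ})\times_{B^{\circ}}S^{\circ}
\]
is a morphism of $H$-torsors over $f^{-1}(B^{\circ})$, hence an isomorphism.
By faithfully flat descent, $f$ is smooth over $B^{\circ}$. Moreover, for
$s\in S^{\circ}(k)$, the morphism $q$ identifies $A\times\{s\}$ with the
scheme-theoretic fibre $f^{-1}(r(s))$. This fibre is Lagrangian by Lemma
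\ref{form}. We have proved (1) and (2).

Since $q$ and $r$ are finite and bijective, $q$ restricts to a finite
bijection $A\times\pi^{-1}(s)\to f^{-1}(r(s))$ for every $s\in S_0(k)$. This
proves (3).
\end{proof}

It suffices to prove the two theorems for $n=2m$. Indeed, for $n=2m+1$ we take
the product with the Lagrangian fibration
$T^*E=E\times\mathbb{A}^1\to\mathbb{A}^1$. This raises the dimension of each
fibre by one and preserves all the other asserted properties.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the normal surface
\[
 \Sigma_0=\Spec R,\qquad R=k[x,y,z]/(xy-z^p).
\]
The group $\mathbb{G}_a$ acts on it by
\[
 t\cdot(x,y,z)=(x,\ y+t^px^{p-1},\ z+tx).
\]
The ideals $(x,z^j)$ are stable under this action. Hence the action lifts to
the blow-up $\Sigma\to\Sigma_0$ of the ideal $\prod_{j=1}^{p-1}(x,z^j)$.

The surface $\Sigma$ is the closure in $\Sigma_0\times(\mathbb{P}^1)^{p-1}$ of
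the graph of $([x:z^j])_{1\le j\le p-1}$. It is covered by open sets
$U_0,\dots,U_{p-1}$, where $U_i$ is the locus on which $x/z^j$ is regular for
$j\le i$ and $z^j/x$ is regular for $j>i$. We have
\[
 U_i=\Spec k[a_i,b_i],\qquad a_i=x/z^i,\quad b_i=z^{i+1}/x,
\]
with
\[
 x=a_i^{i+1}b_i^{i},\qquad y=a_i^{p-1-i}b_i^{p-i},\qquad z=a_ib_i .
\]
Thus $\Sigma$ is the usual minimal resolution of the $A_{p-1}$ singularity,
and its fibre over the origin is a chain of $p-1\ge1$ curves. On $U_i$,
\[
 \frac{dx\wedge dz}{x}
 =\Bigl(\frac{da_i}{a_i}+i\,\frac{dz}{z}\Bigr)\wedge dz
 =da_i\wedge db_i .
\]
So $dx\wedge dz/x$ is a symplectic form on $\Sigma$. It is visibly
$\mathbb{G}_a$-invariant.

The derivative of $t^p$ is zero, so the infinitesimal generator $v$ of the
action satisfies
\[
 v(x)=0,\qquad v(y)=0,\qquad v(z)=x .
\]
In particular $v\neq0$. The ring $R$ is a free $k[x,y]$-module with basis
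$1,z,\dots,z^{p-1}$, and for $c_j\in k[x,y]$ we have
\[
 v\Bigl(\sum_{j=0}^{p-1}c_jz^j\Bigr)=x\sum_{j=1}^{p-1}jc_jz^{j-1}.
\]
It follows that $R^{\alpha_p}=\ker v=k[x,y]$.

Now apply Proposition \ref{construction} to $S=\Sigma^m$ with the product
symplectic form, $S_0=\Sigma_0^m$ and $G=\mathbb{G}_a^m$. Condition (a) was
checked above. Condition (b) holds because the $m$ generating vector fields
are nonzero and lie in distinct factors. The base is
$B=(\Sigma_0/\alpha_p)^m=\mathbb{A}^{2m}$. The fibre of $S\to S_0$ over the
origin has dimension $m$, so $\dim f^{-1}(0)=3m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
Let $Q\subset\mathbb{A}^{2m+2}$ be the normal quadric cone
$\sum_{i=0}^mx_iy_i=0$. Let $\Gamma=\mathbb{G}_m$ act with weight $1$ on the
$x_i$ and weight $-1$ on the $y_i$. Put
\[
 S=(Q\cap\{x\ne0\})/\Gamma=T^*\mathbb{P}^m,\qquad
 S_0=\Spec k[Q]^{\Gamma}.
\]
The variety $S$ carries its canonical symplectic form $\sigma$, induced by
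$\sum dy_i\wedge dx_i$. The variety $S_0$ is normal, and the natural morphism
$\pi:S\to S_0$ is projective. It contracts the zero section
$\{y=0\}\cong\mathbb{P}^m$ to a point $o$ and is an isomorphism elsewhere.

Let $(t_1,\dots,t_m)\in G=\mathbb{G}_m^m$ multiply $x_i$ by $t_i$ and $y_i$ by
$t_i^{-1}$ for $1\le i\le m$. This action preserves $\sigma$, and $\pi$ is
equivariant. On the open set where $x_0=1$ and $x_1\cdots x_m\ne0$, the action
is free and
\[
 \sigma=\sum_{i=1}^m d(x_iy_i)\wedge\frac{dx_i}{x_i}.
\]
The functions $x_iy_i$ are invariant, so condition (b) holds. Proposition
\ref{construction} gives a Lagrangian fibration $f:X\to B$ over an affine
base, with $\dim f^{-1}(r(o))=3m$. Its general fibre is the ordinary abelian
variety $A$.

If $m=1$, then $S$ is covered by two affine planes on which $G$ acts linearly
with weights $1$ and $-1$. The generating vector field vanishes only at their
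origins, which lie in the zero section. So $S^{\circ}=S_0\setminus\{o\}$. This
proves (1). The next three claims give (2), (3) and (4). Recall that
$H=\mu_p^m$ is linearly reductive.

\begin{claim}
We have $R^if_*\mathcal{O}_X\cong H^i(A,\mathcal{O}_A)\otimes_k\mathcal{O}_B$.
\end{claim}

\begin{proof}
Write $\mathbb{P}^m=\mathbb{P}(V)$. For $j\ge1$, the Euler sequence gives an
exact sequence
\[
 0\to\Sym^{j-1}V\otimes\mathcal{O}(j-1)\to\Sym^jV\otimes\mathcal{O}(j)
 \to\Sym^jT_{\mathbb{P}^m}\to0 .
\]
Hence
$H^i(S,\mathcal{O}_S)=\bigoplus_{j\ge0}H^i(\mathbb{P}^m,\Sym^jT_{\mathbb{P}^m})=0$
for $i>0$. Taking $H$-invariants is exact, so the K\"unneth formula yields
\[
 H^i(X,\mathcal{O}_X)=H^i(A\times S,\mathcal{O})^H
 =\bigl(H^i(A,\mathcal{O}_A)\otimes k[S_0]\bigr)^H .
\]
The action of $H$ on $H^i(A,\mathcal{O}_A)$ is the restriction of an action
of $A$. It is trivial, because every homomorphism from an abelian variety to
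a linear group is trivial. The right hand side is therefore
$H^i(A,\mathcal{O}_A)\otimes k[B]$. As $B$ is affine, the claim follows.
\end{proof}

\begin{claim}
The variety $X$ is Frobenius split.
\end{claim}

\begin{proof}
Frobenius splitting passes to open subsets and to products. It also passes
from $Y$ to $Z$ whenever there is a morphism $\rho:Y\to Z$ such that
$\mathcal{O}_Z\to\rho_*\mathcal{O}_Y$ splits. The latter condition holds for
torsors under $\Gamma$ and under $H$.

By Fedder's criterion \cite{Fed83}, the affine cone defined by a homogeneous
polynomial $F$ is Frobenius split if $F^{p-1}$ does not lie in the ideal
generated by the $p$-th powers of the variables. The monomial $(x_0y_0)^{p-1}$
has coefficient one in $(\sum x_iy_i)^{p-1}$. Thus $Q$ is Frobenius split, and
so is $S$. Ordinary abelian varieties are Frobenius split
\cite[Lemma 1.1]{MS87}. Hence $A\times S$ is Frobenius split, and so is its
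quotient $X$.
\end{proof}

\begin{claim}
The pair $(X,\omega)$ lifts to $W(k)$.
\end{claim}

\begin{proof}
The variety $S$, the form $\sigma$ and the action of $G$ are defined over
$\mathbb{Z}$, and the identities $\sigma(v_i,v_j)=0$ hold over $\mathbb{Z}$.
Let $\mathcal{E}$ be a lift of $E$ to $W(k)$. The identity component of
$\mathcal{E}[p]$ has \'etale Cartier dual of order $p$, so it is isomorphic to
$\mu_p$. Therefore the embedding $H\subset A$ lifts. It follows that the
extension $0\to G\to P\to A'\to0$ lifts to an extension of smooth commutative
group schemes over $W(k)$.

Lift $\tau$ to an invariant $2$-form, which is automatically nondegenerate.
Lift the $\theta_i$ to invariant $1$-forms with $\theta_i(\xi_j)=\delta_{ij}$;
this is possible because $\Lie G$ is a direct summand of $\Lie P$ over $W(k)$.
The definitions of $X$ and $\Omega$ now make sense over $W(k)$. The proof in
Lemma \ref{form} that $\Omega$ descends to a closed nondegenerate form does
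not use \eqref{killed}, and it applies without change.
\end{proof}

This proves Theorem \ref{ordinary}.
\end{proof}

Property \eqref{killed} is the part of the construction that does not lift. In
characteristic zero the isogeny $A\to A'$ is \'etale, so the $A$-orbits in the
lift are symplectic. This is why Theorem \ref{ordinary} (4) is consistent with
\cite{Mat00}.

\begin{proof}[Proof of Corollary \ref{flop}]
Keep the notation of the last proof, with $m=2$. Let
\[
 S^+=(Q\cap\{y\ne0\})/\Gamma
\]
be the Mukai flop \cite{Muk84} of $S$, with the form induced by
$\sum dy_i\wedge dx_i$. Up to the sign of the form, $S^+$ is the cotangent
bundle of the dual plane. By symmetry it satisfies (a) and (b). The varieties
$S$ and $S^+$ share the $G$-stable open set $U=\{x\ne0,\ y\ne0\}/\Gamma$,
whose complement has codimension two in each of them.

Apply Proposition \ref{construction} to the identity morphisms of $S$ and
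$S^+$, with the same choices of $P$, $\tau$ and $\theta_i$. We obtain
Lagrangian fibrations
\[
 g:X\to T=S/H,\qquad g^+:X^+\to T^+=S^+/H .
\]
Over $U/H$ the two fibrations and their symplectic forms coincide. This
defines $\phi$ and $\psi$. It also shows that $\phi$ is a symplectic
isomorphism in codimension one and that $g^+\circ\phi$ is almost holomorphic.

For $d\in\mathbb{Z}$, let $\mathcal{O}_S(d)$ and $\mathcal{O}_{S^+}(d)$ be the
line bundles whose sections are the functions of $\Gamma$-weight $d$. They
agree on $U$. On lines in the respective zero sections, $\mathcal{O}_S(d)$ has
degree $d$ and $\mathcal{O}_{S^+}(d)$ has degree $-d$. Every line bundle on
$S^+$ is of this form, since $S^+$ is a vector bundle over a projective plane.

Let $L$ be an ample line bundle on $T^+$. The morphism $S^+\to T^+$ is finite,
so $L$ pulls back to $\mathcal{O}_{S^+}(-d)$ for some $d>0$. Let $M$ be the
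pull back of $L$ by $g^+\circ\phi$, that is, the unique line bundle on $X$
which agrees with $(g^+)^*L$ on $g^{-1}(U/H)$. The line bundles $q^*M$ and
$\mathrm{pr}_2^*\mathcal{O}_S(-d)$ agree on $A\times U$. Hence they agree on
the smooth variety $A\times S$. If $\ell$ is a line in the zero section of
$S$, then $M$ has negative degree on the complete curve $q(\{0\}\times\ell)$.

Finally, $T^+$ is quasi-projective, so such an $L$ exists. If $\psi$ were a
morphism, then $M=(\psi\circ g)^*L$ would have nonnegative degree on every
complete curve. Hence $\psi$ is not a morphism.
\end{proof}

\end{document}
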